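\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf 1}
\renewcommand{\d}{\mathbf d}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of the improved spin-wave estimate]{A short proof of the improved spin-wave estimate and of vortex fluctuation bounds in $2d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garban and Sep\'ulveda proved that vortices make the two-point function of the $2d$ Villain model decay with an exponent strictly larger than the spin-wave exponent. We show that their theorem follows in a few lines from the complex translation of McBryan and Spencer, combined with a one-variable inequality which comes from Jacobi's triple product. The same inequality gives their bounds on the Coulomb gas and on the maximum of the integer-valued Gaussian free field. A variant gives their low-temperature rate $e^{-\pi^2\beta+o(\beta)}$ without reflection positivity or correlation inequalities, and extends this rate to the two-point function.
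\end{abstract}

\maketitle

\section{Introduction}

Two mechanisms disorder the $2d$ Villain model: a Gaussian spin-wave and a Coulomb gas of vortices \cite{JKKN}. The classical upper bound of McBryan and Spencer \cite{MS} on the two-point function accounts for the first one. Fr\"ohlich and Spencer \cite{FS} showed that at low temperature the second one changes the exponent only slightly. Garban and Sep\'ulveda \cite{GS} proved that it does change it, and by an explicit amount. More recently, Park and Wu \cite{PW} obtained exact power-law asymptotics for large $\beta$ by a renormalization group (RG) analysis, with an effective inverse temperature $\beta+O(e^{-c\beta})$.

The proof in \cite{GS} couples the spins to an integer-valued $1$-form, maps this pair bijectively to a Gaussian free field (GFF) and an independent Coulomb gas, and then runs a truncated central-limit expansion with uniform control on third moments. The purpose of this note is to show that these steps can be avoided. The McBryan--Spencer argument already detects the vortices, provided that one does not take absolute values inside the sum which defines the Villain weight.

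\subsection{Main results.}
A \emph{box} $\Lambda=(V,E)$ is a square of $\Z^2$ with one of two boundary conditions. In the \emph{free} case we take the induced subgraph. In the \emph{zero} (or wired) case, all the vertices outside the square are identified to a single vertex $\infty$. We write $\Lambda_n$ when the square is $[-n,n]^2$, and $R(x,y)$ for the effective resistance in $\Lambda$.

Let $\mathcal N^{IG}(a,\kappa)$ be the law on $\Z$ with weights proportional to $e^{-\kappa(k-a)^2/2}$, and let $\var^{IG}(a,\kappa)$ be its variance. The results are expressed with the error function $M$ of \cite{GS}:
\[
M(\beta):=4\pi^2\beta\,\nu(\beta),\qquad \nu(\beta):=\inf_{a\in\R}\var^{IG}(a,4\pi^2\beta).
\]
Lemma \ref{l.IG} below shows that for all $\beta>0$,
\begin{equation}\label{e.M}
\pi^2\beta\, e^{-2\pi^2\beta}\le M(\beta)\le 1 .
\end{equation}
The letters $c,C$ denote positive absolute constants, which may change from line to line.

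\subsubsection{Villain model.}
This is the probability measure on $\theta\in(\R/2\pi\Z)^V$ given by
\[
\P^{Vil}_\beta(d\theta)=\frac1Z\prod_{e\in E}v(\d\theta(e))\,d\theta,
\qquad v(t):=\sum_{k\in\Z}e^{-\frac\beta2(t+2\pi k)^2},
\]
where $\d\theta(e)$ is the increment of $\theta$ along $e$. Pinning $\theta$ at a vertex, for instance at $\infty$, does not affect the law of the differences. For the GFF $\phi$ on the same graph, $\E^{GFF}_\beta[e^{i(\phi(x)-\phi(y))}]=e^{-R(x,y)/2\beta}$.

\begin{theorem}[Improved spin-wave estimate]\label{th.Vil}
For every box, every $\beta>0$ and all $x,y\in V$,
\begin{equation}\label{e.Vil}
\E^{Vil}_\beta\big[\cos(\theta(x)-\theta(y))\big]\le
\exp\Big(-\frac{R(x,y)}{2\beta}-\frac{M(\beta)}{2\beta}\big(R(x,y)-C\big)\Big).
\end{equation}
In particular, with $K:=e^{3C/2}$ and uniformly in $\beta\ge\frac13$,
\[
\E^{Vil}_\beta\big[\cos(\theta(x)-\theta(y))\big]\le K\,\E^{GFF}_\beta\big[e^{i(\phi(x)-\phi(y))}\big]^{1+M(\beta)} .
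\]
\end{theorem}

This contains \cite[Theorem 1.3]{GS}, where the exponent is $1+M(\beta)/2$. On $\Z^2$ one has $R(0,x)=\frac1\pi\log\|x\|_2+O(1)$, so the infinite-volume two-point function is at most $C\|x\|_2^{-(1+M(\beta))/2\pi\beta}$ for $\beta\ge\frac13$.

\subsubsection{Fluctuations of the Coulomb gas.}
Let $F$ be the set of faces of $\Lambda$, that is, the vertex set of the dual box $\Lambda^*$. Fix a root $f_0\in F$. Functions on $F$ are set to $0$ at $f_0$, and $G^*:=(-\Delta)^{-1}$ is the Green operator of $\Lambda^*$ on such functions. We write $R^*$ for the resistance in $\Lambda^*$. The Coulomb gas is the integer-valued function $q$ on $F$ with law
\[
\P^{Coul}_\beta(q)=\frac1{Z^{Coul}_\beta}\,e^{-2\pi^2\beta\langle q,G^*q\rangle}.
\]

\begin{theorem}\label{th.Coul}
For every box, every $\beta>0$, every real function $g$ on $F$ and all $f,f'\in F$,
\begin{align}
\var^{Coul}_\beta\big[\langle G^*q,g\rangle\big]&\ge\frac{M(\beta)}{4\pi^2\beta}\,\langle g,G^*g\rangle,\label{e.var}\\
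\E^{Coul}_\beta\big[e^{2\pi i(G^*q(f)-G^*q(f'))}\big]&\le\exp\Big(-\frac{M(\beta)}{2\beta}\big(R^*(f,f')-C\big)\Big).\label{e.char}
\end{align}
\end{theorem}

The first bound is the first half of \cite[Theorem 1.1]{GS}. The second one implies \cite[Theorem 1.2]{GS}.

\subsubsection{Maximum of the integer-valued GFF.}
The IV-GFF on a rooted box is the integer-valued function $\Psi$, vanishing at the root, with $\P^{IV}_{\beta^{-1}}(\Psi)\propto e^{-\langle\Psi,-\Delta\Psi\rangle/2\beta}$.

\begin{theorem}\label{th.max}
Let $\Psi$ be the IV-GFF on $\Lambda_n$ with zero boundary condition, rooted at $\infty$. For every $\beta>0$ and every $t>\sqrt{2\beta(1-M(\beta))/\pi}$,
\[
\P^{IV}_{\beta^{-1}}\big[\max\Psi\le t\log n\big]\to1\quad\text{as }n\to\infty.
\]
\end{theorem}

The choice $t=\sqrt{2\beta(1-M(\beta)/2)/\pi}$ gives \cite[Theorem 1.9]{GS}.

\subsubsection{The low-temperature rate and the free energy.}
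The RG computation of \cite{JKKN} predicts a vortex correction of order $e^{-\pi^2\beta}$, which is much larger than $M(\beta)$ when $\beta$ is large. In the next statement, $f_0$ is the outer face if $\Lambda_n$ is free and a fixed face of $\Z^2$ otherwise, as in \cite{GS}.

\begin{theorem}\label{th.sharp}
For every $\delta>0$ there are $c_\delta\in(0,1]$ and $C_\delta<\infty$ such that the following holds for all $\beta>0$, with $M_\delta(\beta):=c_\delta\,\beta\,e^{-(\pi^2+\delta)\beta}$.
\begin{enumerate}
\item The bounds \eqref{e.Vil} and \eqref{e.char} and Theorem \ref{th.max} hold with $M_\delta,C_\delta$ in place of $M,C$.
\item If $g$ is a fixed finitely supported function on the faces of $\Z^2$, then \eqref{e.var} holds in $\Lambda_n$ with $M_\delta$ in place of $M$ for all $n\ge n_0(g,\delta)$.
\item $\liminf_{n\to\infty}|\Lambda_n|^{-1}\log Z^{Coul}_\beta\ge c_\delta\, e^{-(\pi^2+\delta)\beta}$.
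\end{enumerate}
\end{theorem}

Item (2) gives the second half of \cite[Theorem 1.1]{GS}, whose precise form is \cite[Proposition 7.4]{GS}. Item (3) is the lower bound on the free energy in \cite[Theorem 1.11]{GS}. Item (1) was left open in \cite[Section 7]{GS}. It shows that the effective inverse temperature $\hat\beta_{eff}$, defined there through the decay exponent $1/(2\pi\hat\beta_{eff})$, is at most $\beta/(1+M_\delta(\beta))$. Hence
\[
\liminf_{\beta\to\infty}\beta^{-1}\log(\beta-\hat\beta_{eff})\ge-\pi^2 .
\]
This is one of the two inequalities conjectured for $\hat\beta_{eff}$ in \cite[Conjecture 1]{GS}. The opposite one is not addressed here.

\subsection{Idea of the proof.}
The McBryan--Spencer translation reduces Theorem \ref{th.Vil} to a bound on $|v|$ off the real axis. The triangle inequality gives $|v(t+is/\beta)|\le e^{s^2/2\beta}v(t)$, and hence the spin-wave exponent. What it discards is the characteristic function of one integer-valued Gaussian variable. By the triple product, such a variable is a sum of independent Bernoulli variables. Its characteristic function is therefore controlled by its variance, at all frequencies and with no remainder.

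For Theorem \ref{th.sharp}, a winding across an edge is accompanied by a local adjustment of the nearby spins, which almost halves its energy. Distant edges then give orthogonal moves, and the same one-variable bound applies to each of them. This replaces the change of measure, the chessboard estimate, Ginibre's inequality and the uniqueness of Gibbs states used in \cite[Section 7 and Appendix C]{GS}.

\begin{remark}
The ingredients have the following origins. The complex translation is from \cite{MS}. The Gaussian variable in Lemma \ref{l.edge} is the variable $m(e)$ of \cite{GS} conditioned on the spins, and the insight that its variance measures the effect of the vortices is due to \cite{GS}. So is the use of a local harmonic profile to reach the constant $\pi^2$, following \cite{JKKN}. The product structure of the integer-valued Gaussian law is classical, see Kemp \cite{Kemp}. A short derivation of variance bounds like \eqref{e.var}, by differentiating the duality formula twice, was given by van Engelenburg and Lis \cite[Sections 2--3]{vEL}. Bounds similar to \eqref{e.Phi} below can also be deduced from the sublattice monotonicity of Regev and Stephens-Davidowitz \cite{RSD}, which was applied to these models in \cite{AHPS}. We do not use it.
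\end{remark}

\subsection{Organization of the paper.}
Section \ref{s.prelim} contains two lemmas, and Section \ref{s.Vil} proves Theorem \ref{th.Vil}. The later sections are not needed for that theorem. Section \ref{s.Coul} proves Theorems \ref{th.Coul} and \ref{th.max}, and Section \ref{s.sharp} proves Theorem \ref{th.sharp}. Appendix \ref{a.green} proves a standard estimate on the Green function, which is also used in \cite{GS}.

\section{Preliminaries}\label{s.prelim}

\subsection{Integer-valued Gaussian variables.}
We use Jacobi's triple product \cite[Theorem 2.8]{Andrews}: for $0<p<1$ and complex $z\ne0$,
\begin{equation}\label{e.Jacobi}
\sum_{k\in\Z}p^{k^2}z^k=\prod_{l\ge1}(1-p^{2l})(1+p^{2l-1}z)(1+p^{2l-1}z^{-1}).
\end{equation}

\begin{lemma}\label{l.IG}
Let $a\in\R$, $\kappa>0$ and $X\sim\mathcal N^{IG}(a,\kappa)$. Then, for all $t\in\R$,
\[
\big|\E[e^{itX}]\big|\le e^{-(1-\cos t)\var X}.
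\]
Moreover, $\frac14e^{-\kappa/2}\le\inf_a\var^{IG}(a,\kappa)\le\kappa^{-1}$.
\end{lemma}

\begin{proof}
By periodicity and symmetry we may assume $a\in[0,\frac12]$. The weights of $X$ are proportional to $p^{k^2}z^k$ with $p=e^{-\kappa/2}$ and $z=e^{\kappa a}$. Dividing \eqref{e.Jacobi} at $ze^{it}$ by \eqref{e.Jacobi} at $z$, we see that $X$ has the law of $\sum_{l\ge1}(B_l^+-B_l^-)$, where the $B^\pm_l$ are independent Bernoulli variables with odds $p^{2l-1}z^{\pm1}$. Any Bernoulli variable $B$ satisfies
\[
\big|\E[e^{itB}]\big|^2=1-2(1-\cos t)\var B\le e^{-2(1-\cos t)\var B},
\]
and the first claim follows by taking the product.

Since $pz\in[p,1]$, we have $\var X\ge\var B_1^+=pz/(1+pz)^2\ge p/4$. Finally, the periodic function $a\mapsto\log\sum_ke^{-\kappa(k-a)^2/2}$ has second derivative $\kappa^2\var^{IG}(a,\kappa)-\kappa$, which is at most $0$ at a maximum.
\end{proof}

\subsection{Unit currents.}
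Fix an orientation of the edges. A $1$-form is an element of $\R^E$, and $\|\cdot\|$ is the Euclidean norm. The Laplacian is normalized by $\langle u,-\Delta u\rangle=\|\d u\|^2$. For $x,y\in V$, let $u$ solve $-\Delta u=\1_x-\1_y$. The \emph{unit current} between $x$ and $y$ is $j:=\d u$, and
\[
\|j\|^2=u(x)-u(y)=R(x,y).
\]
The only geometric input is the following standard bound, proved in Appendix \ref{a.green}.

\begin{lemma}\label{l.green}
In every box, $|j(e)|\le C\sum_{z\in\{x,y\}\setminus\{\infty\}}(1+\dist(e,z))^{-1}$ for all $e\in E$, where $\dist$ is the Euclidean distance.
\end{lemma}

For a $1$-form $h$, put $D(h):=\sum_{e\in E}\big(1-\cos2\pi h(e)\big)$. The lemma gives $\sum_ej(e)^4\le C$. Since $1-\cos t\ge t^2/2-t^4/24$, we obtain for all $s\in\R$
\begin{equation}\label{e.D}
D(sj)\ge2\pi^2s^2\big(R(x,y)-Cs^2\big).
\end{equation}

\section{Proof of the improved spin-wave estimate}\label{s.Vil}

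The function $v$ is entire and $2\pi$-periodic. It obeys the following bound.

\begin{lemma}\label{l.edge}
For all $s,t\in\R$,
\[
|v(t+is/\beta)|\le v(t)\exp\Big(\frac{s^2}{2\beta}-\nu(\beta)(1-\cos2\pi s)\Big).
\]
\end{lemma}

\begin{proof}
Expanding the square gives
\begin{equation}\label{e.expand}
v(t+is/\beta)=e^{s^2/2\beta}\sum_{k\in\Z}e^{-\frac\beta2(t+2\pi k)^2}e^{-is(t+2\pi k)} .
\end{equation}
The sum equals $v(t)\,e^{-ist}\,\E[e^{-2\pi isX}]$ with $X\sim\mathcal N^{IG}(-t/2\pi,4\pi^2\beta)$. Now apply Lemma \ref{l.IG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.Vil}]
Let $j=\d u$ be the unit current between $x$ and $y$, and let $R=R(x,y)$. The function $e^{i(\theta(x)-\theta(y))}\prod_ev(\d\theta(e))$ is entire and $2\pi$-periodic in each variable. By Cauchy's theorem, its integral is unchanged by the translation $\theta\mapsto\theta+iu/\beta$. Thus
\begin{equation}\label{e.shift}
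\E^{Vil}_\beta\big[e^{i(\theta(x)-\theta(y))}\big]
=\frac{e^{-R/\beta}}Z\int e^{i(\theta(x)-\theta(y))}\prod_{e\in E}v\big(\d\theta(e)+ij(e)/\beta\big)\,d\theta .
\end{equation}
Apply Lemma \ref{l.edge} on each edge. The factors $v(\d\theta(e))$ integrate to $Z$, so
\begin{align*}
\big|\E^{Vil}_\beta\big[e^{i(\theta(x)-\theta(y))}\big]\big|
&\le\exp\Big(-\frac R\beta+\frac{\|j\|^2}{2\beta}-\nu(\beta)D(j)\Big)\\
&\le\exp\Big(-\frac R{2\beta}-2\pi^2\nu(\beta)(R-C)\Big),
\end{align*}
where we used \eqref{e.D}. This is \eqref{e.Vil}, because $2\pi^2\nu(\beta)=M(\beta)/2\beta$. For $\beta\ge\frac13$, \eqref{e.M} gives $M(\beta)/2\beta\le\frac32$, whence the value of $K$.
\end{proof}

\section{Bounds on the Coulomb gas and the IV-GFF}\label{s.Coul}

For a real $1$-form $h$, define
\[
\Phi(h):=\frac{e^{-\|h\|^2/2\beta}}Z\int\prod_{e\in E}v\big(\d\theta(e)+ih(e)/\beta\big)\,d\theta .
\]
Lemma \ref{l.edge} immediately gives
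\begin{equation}\label{e.Phi}
|\Phi(h)|\le e^{-\nu(\beta)D(h)} .
\end{equation}

\subsection{Duality.}
For a function $\psi$ on $F$, let $\d^*\psi(e)$ be its value on the left of $e$ minus its value on the right. This is the gradient of $\psi$ in $\Lambda^*$, and it is orthogonal to every gradient $\d u$. By planarity, an integer-valued $1$-form which is orthogonal to all gradients equals $\d^*\Psi$ for a unique integer-valued $\Psi$ with $\Psi(f_0)=0$. The following identities are classical (see \cite[Section 5]{GS} and the references there).

\begin{proposition}\label{pr.dual}
Let $g$ be a real function on $F$ and let $h:=\d^*G^*g$, so that $\|h\|^2=\langle g,G^*g\rangle$. If $\Psi$ is the IV-GFF on $\Lambda^*$, then
\[
\Phi(h)=e^{-\|h\|^2/2\beta}\,\E^{IV}_{\beta^{-1}}\big[e^{\langle\Psi,g\rangle/\beta}\big]
=\E^{Coul}_\beta\big[e^{2\pi i\langle G^*q,g\rangle}\big].
\]
\end{proposition}

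\begin{proof}
Insert the Fourier series $v(t)=(2\pi\beta)^{-1/2}\sum_{l\in\Z}e^{-l^2/2\beta-ilt}$ in the definition of $\Phi$. The integral over $\theta$ retains only those $l\in\Z^E$ which are orthogonal to all gradients, namely $l=\d^*\Psi$. Such a term has weight proportional to $e^{-\|\d^*\Psi\|^2/2\beta+\langle\d^*\Psi,h\rangle/\beta}$, and $\langle\d^*\Psi,h\rangle=\langle\Psi,g\rangle$. This proves the first equality.

Completing the square, the middle expression is proportional to the left-hand side of the Poisson summation formula
\[
\sum_\Psi e^{-\|\d^*(\Psi-G^*g)\|^2/2\beta}\propto\sum_qe^{-2\pi^2\beta\langle q,G^*q\rangle}e^{2\pi i\langle q,G^*g\rangle}.
\]
The constants do not depend on $g$, and taking $g=0$ identifies them.
\end{proof}

\subsection{Fluctuations of the Coulomb gas.}

\begin{proof}[Proof of Theorem \ref{th.Coul}]
By \eqref{e.Phi} and Proposition \ref{pr.dual}, for all $s\in\R$,
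\[
\E^{Coul}_\beta\big[e^{2\pi is\langle G^*q,g\rangle}\big]\le e^{-\nu(\beta)D(sh)} .
\]
The law of $q$ is symmetric. As $s\to0$, the two sides are therefore
\[
1-2\pi^2s^2\var^{Coul}_\beta[\langle G^*q,g\rangle]+o(s^2)
\quad\text{and}\quad
1-2\pi^2s^2\nu(\beta)\|h\|^2+o(s^2),
\]
which gives \eqref{e.var}. If $g=\1_f-\1_{f'}$, then $h$ is the unit current between $f$ and $f'$ in the box $\Lambda^*$. Taking $s=1$ and using \eqref{e.D} in $\Lambda^*$ gives \eqref{e.char}.
\end{proof}

\subsection{Maximum of the IV-GFF.}

\begin{proof}[Proof of Theorem \ref{th.max}]
View the wired box $\Lambda_n$ as the dual of a free box, with $f_0=\infty$. Choose $b$ with $\beta(1-M(\beta))<b<\pi t^2/2$. It is positive by \eqref{e.M}. Put $\lambda:=2\pi t/b$ and take $g=\lambda\beta\1_x$. Then $h=\lambda\beta j$, where $j$ is the unit current between $x$ and $\infty$ in $\Lambda_n$. It is standard that $\|j\|^2=R(x,\infty)\le\frac1{2\pi}\log n+C$ uniformly in $x$ \cite[Section 6.3]{LL}. By Proposition \ref{pr.dual}, \eqref{e.Phi} and \eqref{e.D},
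\[
\E^{IV}_{\beta^{-1}}\big[e^{\lambda\Psi(x)}\big]
\le\exp\Big(\frac{\lambda^2\beta}2\big(1-M(\beta)\big)\|j\|^2+O(1)\Big)=O\big(n^{\lambda^2b/4\pi}\big),
\]
with constants depending only on $\beta,b,t$. Markov's inequality and a union bound give
\[
\P^{IV}_{\beta^{-1}}\big[\max\Psi>t\log n\big]=O\big(n^{2-\lambda t+\lambda^2b/4\pi}\big)=O\big(n^{2-\pi t^2/b}\big)\to0 .\qedhere
\]
\end{proof}

\section{Reaching the rate predicted by the RG analysis}\label{s.sharp}

Throughout this section, $\delta>0$ is fixed.

\subsection{Local moves of energy close to $1/2$.}

\begin{lemma}\label{l.half}
Let $e_0$ be an edge of $\Z^2$. There is a finitely supported $\varphi:\Z^2\to\R$ such that $w:=\1_{e_0}-\d\varphi$ satisfies $\frac12\le\|w\|^2\le\frac12+\frac\delta{2\pi^2}$.
\end{lemma}

\begin{proof}
Take $e_0$ from $(0,0)$ to $(1,0)$. By Plancherel's formula, $\|w\|^2$ is the average over $k\in[-\pi,\pi]^2$ of
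\[
\big|1-(e^{ik_1}-1)\hat\varphi(k)\big|^2+\big|(e^{ik_2}-1)\hat\varphi(k)\big|^2 .
\]
The minimum of this expression over the value $\hat\varphi(k)$ is $(1-\cos k_2)/(2-\cos k_1-\cos k_2)$, whose average is $\frac12$ by symmetry. The minimizer belongs to $L^2((2-\cos k_1-\cos k_2)\,dk)$, in which trigonometric polynomials are dense. Taking the real part of $\varphi$ does not increase $\|w\|$.
\end{proof}

Let $w_e=\1_e-\d\varphi_e$ be a translate or rotation of $w$ attached to the edge $e$. Choose $r=r(\delta)\ge2$ so that the supports of $w_e$ and $\varphi_e$ lie within distance $r$ of $e$. Let $E_r\subset E$ be the set of edges at distance more than $r$ from the boundary of the square. For $e\in E_r$, the identity $w_e=\1_e-\d\varphi_e$ holds in $\Lambda$. Split $E_r$ into $N=N(\delta)$ classes, in such a way that two edges of the same class are at distance more than $2r$. Within a class, the forms $w_e$ have disjoint supports and are therefore orthogonal. Finally, put
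\[
D_r(h):=\sum_{e\in E_r}\big(1-\cos2\pi h(e)\big).
\]

\begin{proposition}\label{pr.sharp}
If the real $1$-form $h$ is orthogonal to all gradients, then
\[
|\Phi(h)|\le\exp\Big(-\frac{e^{-(\pi^2+\delta)\beta}}{4N}\,D_r(h)\Big).
\]
\end{proposition}

\begin{proof}
For a function $A$ on $\R^E$, write
\[
I[A]:=\int_{(\R/2\pi\Z)^V}\sum_{m\in\Z^E}A(\d\theta+2\pi m)\,d\theta .
\]
Let $\rho(\eta):=e^{-\beta\|\eta\|^2/2}$ and $\rho_h(\eta):=\rho(\eta)e^{-i\langle\eta,h\rangle}$. By \eqref{e.expand},
\begin{equation}\label{e.I}
\Phi(h)=I[\rho_h]/I[\rho].
\end{equation}

Fix a class $S$ and define the periodization
\[
\widetilde A(\eta):=\sum_{k\in\Z^S}A\Big(\eta+2\pi\sum_{e\in S}k_ew_e\Big).
\]
The change of variables $(\theta,m)\mapsto(\theta-2\pi\varphi_e,m+\1_e)$ shows that $I$ is invariant under translation by $2\pi w_e$. Hence $I[A\widetilde B]=I[\widetilde AB]$ whenever $I[|A|\,\widetilde{|B|}]<\infty$. With $A=\rho_h/\widetilde\rho$ and $B=\rho$, this reads $I[\rho_h]=I[\rho\,\widetilde{\rho_h}/\widetilde\rho\,]$. Consequently $|\Phi(h)|\le\sup_\eta|\widetilde{\rho_h}(\eta)|/\widetilde\rho(\eta)$.

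The $w_e$ are orthogonal, so both sums over $k$ factorize. Moreover $\langle w_e,h\rangle=h(e)$ by the assumption on $h$. Therefore
\[
\frac{|\widetilde{\rho_h}(\eta)|}{\widetilde\rho(\eta)}=\prod_{e\in S}\big|\E[e^{-2\pi ih(e)X_e}]\big|,
\qquad X_e\sim\mathcal N^{IG}\Big(-\frac{\langle\eta,w_e\rangle}{2\pi\|w\|^2},\,4\pi^2\beta\|w\|^2\Big).
\]
By Lemmas \ref{l.IG} and \ref{l.half}, $\var X_e\ge\frac14e^{-(\pi^2+\delta)\beta}$ and
\[
|\Phi(h)|\le\exp\Big(-\tfrac14e^{-(\pi^2+\delta)\beta}\sum_{e\in S}\big(1-\cos2\pi h(e)\big)\Big).
\]
It remains to take the geometric mean of these bounds over the $N$ classes.
\end{proof}

\subsection{Proof of Theorem \ref{th.sharp}.}
Take $c_\delta:=1/N$ and $\nu_\delta:=M_\delta(\beta)/4\pi^2\beta$. Note that $M_\delta(\beta)\le1$. For $h$ orthogonal to all gradients, Proposition \ref{pr.sharp} gives
\begin{equation}\label{e.Phi2}
|\Phi(h)|\le e^{-2\nu_\delta D_r(h)}\le e^{-\nu_\delta D_r(h)} .
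\end{equation}

\smallskip\noindent\emph{Item (1).}
The set $E\setminus E_r$ is contained in $O(r)$ rows and columns of edges. By Lemma \ref{l.green}, any unit current $j$ in $\Lambda$ or $\Lambda^*$ thus satisfies $\sum_{e\notin E_r}j(e)^2\le Cr$. Together with \eqref{e.D}, this gives
\begin{equation}\label{e.D2}
D_r(sj)\ge2\pi^2s^2\big(\|j\|^2-Cr-Cs^2\big).
\end{equation}
The forms $h=\d^*G^*g$ of Section \ref{s.Coul} are orthogonal to gradients. So the proofs of \eqref{e.char} and Theorem \ref{th.max} apply with \eqref{e.Phi2} and \eqref{e.D2} in place of \eqref{e.Phi} and \eqref{e.D}.

For the Villain model, let $j$ be the unit current between $x$ and $y$, and let $\gamma\in\Z^E$ be the signed indicator of a path from $y$ to $x$. For every function $\psi$ on $V$ we have $\langle\d\psi,\gamma\rangle=\psi(x)-\psi(y)=\langle\d\psi,j\rangle$, so $j-\gamma$ is orthogonal to gradients. Also, $e^{i(\theta(x)-\theta(y))}=e^{i\langle\d\theta+2\pi m,\gamma\rangle}$ for every $m\in\Z^E$. By \eqref{e.expand} and \eqref{e.I}, the identity \eqref{e.shift} therefore reads
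\[
\E^{Vil}_\beta\big[e^{i(\theta(x)-\theta(y))}\big]=e^{-R(x,y)/2\beta}\,\Phi(j-\gamma).
\]
Since $\gamma$ is integer-valued, $D_r(j-\gamma)=D_r(j)$, and we conclude with \eqref{e.Phi2} and \eqref{e.D2}.

\smallskip\noindent\emph{Item (2).}
Let $h=\d^*G^*g$. The second-order expansion which gave \eqref{e.var}, applied to the first inequality of \eqref{e.Phi2}, yields
\[
\var^{Coul}_\beta\big[\langle G^*q,g\rangle\big]\ge2\nu_\delta\sum_{e\in E_r}h(e)^2 .
\]
The form $h$ is a fixed linear combination of unit currents in $\Lambda_n^*$ whose endpoints are fixed faces or $\infty$. By Lemma \ref{l.green}, $h=O(1/n)$ on the $O(n)$ edges of $E\setminus E_r$, with constants depending on $g$ and $\delta$. On the other hand, $\|h\|^2=\langle g,G^*g\rangle\ge\|g\|^2/8$, since $-\Delta\le8$ on functions vanishing at $f_0$. Hence $\sum_{e\in E_r}h(e)^2\ge\frac12\langle g,G^*g\rangle$ for $n\ge n_0(g,\delta)$.

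\smallskip\noindent\emph{Item (3).}
Let $S$ be the largest class, so that $|S|\ge|E_r|/N\ge|\Lambda_n|/N$ for large $n$. For $k\in\Z^S$, define $q_k$ by requiring that
\[
\langle q_k,\psi\rangle=\sum_{e\in S}k_e\,\d^*\psi(e)=\Big\langle\sum_{e\in S}k_ew_e,\d^*\psi\Big\rangle
\]
for all $\psi$ vanishing at $f_0$. In words, $q_k$ puts the charges $\pm k_e$ on the two sides of each $e\in S$. These configurations are integer-valued and distinct. Taking $\psi=G^*q_k$ and using the Cauchy--Schwarz inequality, we get $\langle q_k,G^*q_k\rangle\le\|w\|^2\|k\|^2$. Hence
\[
Z^{Coul}_\beta\ge\sum_{k\in\Z^S}e^{-2\pi^2\beta\|w\|^2\|k\|^2}\ge\big(1+2e^{-(\pi^2+\delta)\beta}\big)^{|S|},
\]
and the claim follows from $\log(1+2t)\ge t$ for $t\in[0,1]$.\qed

\appendix

\section{Gradient of the Green function}\label{a.green}

\begin{proof}[Proof of Lemma \ref{l.green}]
Let the square be $\{1,\dots,a\}^2$. In the free case, extend $u$ by even reflections in the lines at coordinates $\frac12$ and $a+\frac12$. In the wired case, normalize $u(\infty)=0$ and extend $u$ by odd reflections in the lines at coordinates $0$ and $a+1$. We obtain a function on a torus $(\Z/L\Z)^2$ with $L$ even. Its Laplacian is a sum of at most eight masses $\pm1$, located at the images of the points $z\in\{x,y\}\setminus\{\infty\}$. No image of $z$ is closer to $e$ than $z$ itself. It therefore suffices to show that the torus Green function $G$, which solves $-\Delta G=\1_0-L^{-2}$, has gradient at most $C/(1+\|z\|_\infty)$ at $z$.

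Take the Fourier transform in $z_2$ and solve the resulting recursion in $z_1$. For $0\le z_1\le L$ this gives, up to an additive constant,
\[
G(z)=\frac{(L/2-z_1)^2}{2L^2}+\frac1L\sum_{k\ne0}e^{ikz_2}\,\frac{\cosh\big(\mu_k(L/2-z_1)\big)}{2\sinh\mu_k\,\sinh(\mu_kL/2)},
\]
where $k$ ranges over $\frac{2\pi}L\Z\cap(-\pi,\pi]$ and $\mu_k>0$ solves $\cosh\mu_k=2-\cos k$. We have $c|k|\le\mu_k\le C|k|$, and so $\mu_kL\ge c$. For $0\le z_1\le L/2$, the $k$-th summand is thus at most $C|k|^{-1}e^{-c|k|z_1}$ in modulus, and a discrete derivative in either direction gains a factor $C|k|$. The gradient of $G$ at $z$ is therefore at most
\[
\frac CL+\frac CL\sum_{k\ne0}e^{-c|k|z_1}\le\frac C{1+z_1}.
\]
Since $G$ is invariant under coordinate reflections and under the exchange of the two coordinates, the claim follows.
\end{proof}

\end{document}
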